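# Neutrino Precursors Of Delayed Collapse In Neutron Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proto-neutron star whose baryon number $N$ exceeds the cold maximum $N_c$ collapses to a black hole as it loses neutrinos. The accompanying signal has so far been studied model by model. For general smooth equations of state in general relativity, I show that (i) the temperature or neutrino chemical potential at collapse has a positive floor, independent of mass and history; (ii) a star that first becomes cold must emit a second burst before collapsing, whose net lepton number has a lower bound and a sign that do not depend on neutrino transport; and (iii) the lifetimes of such stars grow as $(N-N_c)^{-9/2}$ for direct and $(N-N_c)^{-13/2}$ for modified Urca emission. The bounds in (i) and (ii) are explicit when the lepton fraction varies slowly with density.

## 1. NEUTRINO SIGNALS

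A proto-neutron star sheds its heat and trapped leptons within about a minute [1]. If hyperons, kaons or quarks appear as the leptons leave, the maximum baryon mass falls and a massive star is only metastable [2]. Prakash [3], reporting the simulations of Pons et al. [4], found delays of up to about 100 s. In the models computed, the star was still bright at collapse, so the cutoff of its signal would be seen. He also concluded that identifying the composition might take several events.

Li, Roberts and Beacom [5] have since shown that modern detectors can recognize very late cutoffs. The broadest survey of metastability is that of Kochankovski et al. [6], who compare snapshots of uniform entropy and lepton fraction. They find delayed collapse for 14 of 16 exotic equations of state (EOSs) and for none of 23 nucleonic ones.

These studies leave open what happens as $N$ approaches $N_c$ from above. Such a star can outlive its cooling phase. If stability is judged in weak equilibrium, as in [6], it appears able to collapse cold and dark. Collapse, however, is too fast for leptons to escape, and at frozen composition stars remain stable somewhat beyond the maximum mass [7,8]. I show that crossing this gap forces the star to emit, and I bound the emission and the time it takes.

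Several earlier results are close to this one. Pons et al. [4] saw the neutrino fraction rise as quarks replace electrons, and the precursor found here has the same origin. Gourgoulhon and Haensel [9] bounded from above the burst from the dynamical collapse itself. Neutrino-induced collapse of hot stars was simulated in [10]. White dwarfs can contract on the neutronization timescale [11], and a dynamical bottleneck at the maximum mass was found in [12]. The tools used below are standard: turning points [13], Lyapunov–Schmidt reduction, and energy estimates of Łojasiewicz type. To my knowledge, the floor, the lepton-number bound and the lifetime law are new.

## 2. STARS NEAR THE MAXIMUM MASS

Set $G=c=1$. Label the shells of a spherical star by the enclosed baryon number $a$, or by $\sigma=a/N$. The state of a shell is $w=(v,s,Y)$: its volume, entropy and lepton number per baryon. All other composition variables are equilibrated.

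The energy per baryon $e(w)$ gives $P=-e_v$, $T=e_s$ and $\mu=e_Y$. Here $\mu=\mu_p+\mu_e-\mu_n$, which is the neutrino chemical potential when neutrinos are trapped. Cold catalyzed matter has $s=0$, $Y=Y_0(v)$, $\mu=0$ and energy $e_0(v)$. Write $H=e_{YY}$. The surface is held at a fixed pressure $P_s>0$, for instance that at the base of the crust.

I assume the following.

- **(A1)** The function $e>0$ is smooth with positive definite Hessian on a compact convex set $K$ on which $v>0$. It is even in $s$, as for a Fermi liquid. All stars considered have states in $K$, have $N\le2N_c$, and have $2m/r$ bounded away from 1.
- **(A2)** Among cold catalyzed equilibria, $N$ attains its maximum $N_c$ at a single star $w_c$, whose states are interior to $K$. This star ends a stable branch, and the maximum is quadratic.
- **(A3)** $Y_0$ is not constant in this star.

Particle thresholds and phase boundaries are thus taken to be rounded.

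Write $\Delta=N-N_c$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(d\sigma)$. The distance from cold catalyzed matter is measured by $\theta=\|(T,\mu)\|$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$, and constants called $C$, depend on the microphysics but not on $N$ or the star's history.

Any profile $w$, in equilibrium or not, determines the mass $m$ and the volume $\Omega=4\pi r^3/3$ through

$$\frac{d\Omega}{da}=vW,\qquad \frac{dm}{da}=eW,\qquad W=\sqrt{1-2m/r}. \tag{1}$$

Let $\mathcal M[w]=m(N)+P_s\Omega(N)$. Define $\Pi$ and the redshift factor $\alpha$ by

$$\frac{d\Pi}{da}=-(e+\Pi v)\,\mathcal G,\qquad \frac{d\ln\alpha}{da}=v\,\mathcal G,\qquad \mathcal G=\frac{m+4\pi r^3\Pi}{4\pi r^4W}, \tag{2}$$

with $\Pi=P_s$ and $\alpha=W$ at the surface. By (1) and (2), the $a$-derivative of $(\alpha/W)(\delta m+\Pi\,\delta\Omega)$ is $\alpha(\delta e+\Pi\,\delta v)$. Hence

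$$\delta\mathcal M=\int\alpha\,[(\Pi-P)\,\delta v+T\,\delta s+\mu\,\delta Y]\,da. \tag{3}$$

A star is *hydrostatic* if $\Pi=P$, which is the TOV equation. It is *dynamically stable* if the Hessian $\mathcal M''$ is positive on variations with $\delta s=\delta Y=0$. Write $\psi=\alpha\mu$. Along the cold sequence $d\mathcal M=\nu\,dN$, where $\nu=\alpha(e+Pv)$ is uniform in each star.

Two regularity facts are needed. Near the center, $m$ and $\Omega$ are of order $\sigma$, and $\mathcal G=O(\sigma^{-1/3})$ is integrable. So $\mathcal M$ is a smooth function of $N$ and of the bounded profile $w$. For a variation $u$, Gronwall's inequality applied to (1) and (2) gives

$$|\delta m|+|\delta\Omega|\lesssim\int_0^\sigma|u|\,d\sigma',\qquad |\delta\Pi|+|\delta\alpha|\lesssim\int_0^1\max(\sigma,\sigma')^{-1/3}|u(\sigma')|\,d\sigma'.$$

**(R1)** It follows that $\mathcal M''$ is the positive local form $\int\alpha\,e''(u,u)\,da$ plus a compact integral operator that maps $L^2$ to bounded functions. By dominated convergence, this operator varies continuously under almost-everywhere convergence of $w$.

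**(R2)** Second variations obey the same linear equations, with sources quadratic in $u$ and in its running mean. Hardy's inequality then gives $|\mathcal M'''(b,u,u')|\lesssim\|b\|_\infty\|u\|\,\|u'\|$.

On a cold catalyzed profile the Hessian splits as

$$\mathcal M''(u,u)=Q_0(\delta v)+\int\alpha\,[H(\delta Y-Y_0'\delta v)^2+e_{ss}\,\delta s^2]\,da, \tag{4}$$

where $Q_0$ is the Hessian for the EOS $e_0$.

**Lemma 1.** *At $w_c$, $\mathcal M''\ge0$, and its kernel is spanned by the tangent $z=(z_v,0,y)$ to the cold sequence. With a suitable orientation, $z$ compresses every interior shell and lowers $\nu$.*

*Proof.* By (A2), $Q_0\ge0$ and $z_v$ is a null vector. It is therefore the fundamental mode of Chandrasekhar's Sturm–Liouville problem, which is simple and whose displacement $\xi=\delta r$ has no node [14]. Equation (4) gives the first claim.

Take $\xi<0$. The identity preceding (3) gives $\delta m=-4\pi r^2P\xi$. Put $h=e+Pv$ and $\bar m=m+4\pi r^3P$. Linearizing $dP/da=-h\mathcal G$ gives

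$$-\frac{d\,\delta P}{da}=h\mathcal G\left\{\Big(\frac vh+\frac{4\pi r^3}{\bar m}\Big)\delta P-\frac\xi r\Big[4-\frac{8\pi r^3P}{\bar m}+\frac{\bar m}{rW^2}\Big]\right\}.$$

The square bracket exceeds 2, and $\delta P=0$ at the surface. So $\delta P>0$ inside. At the surface, $\delta\ln\nu=\delta\ln W=\xi\bar m/(r^2W^2)<0$. ∎

Normalize $z$ so that $\delta\nu=-1$. In each shell, $y=Y_0'z_v$ then has the sign of the density derivative of the catalyzed lepton fraction. With $N_L=\int Y\,da$, define four numbers from the cold maximum-mass star:

$$\gamma=-\frac12\frac{d^2N}{d\nu^2}>0,\qquad \lambda=\int y\,da=-\frac{dN_L}{d\nu},\qquad \chi=\int\frac{da}{\alpha H},\qquad k=\int\alpha Hy^2\,da. \tag{5}$$

Choose a bounded weight $\beta$ with no $s$ component and with $\langle\beta,z\rangle=1$. Set $x=\langle\beta,w-w_c\rangle$, and call the sets of fixed $x$ *slices*.

**Lemma 2.** *There is an $L^2$ ball $\mathcal U$ of profiles about $w_c$ in which the following hold for small $|\Delta|$.*

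*(i) $\mathcal M''(u,u)\gtrsim\|u\|^2$ whenever $\langle\beta,u\rangle=0$.*

*(ii) On each slice, $\mathcal M$ has a minimum $V(x)$ at a profile $w_x$ that has $s=0$ and is smooth in $(x,\Delta)$. The excess $E=\mathcal M[w]-V(x)$ satisfies $E\asymp\|w-w_x\|^2$. For $\Delta\ge0$,*

$$f\equiv-V'(x)=(\Delta+\gamma x^2)\,[1+O(|x|+\Delta)]. \tag{6}$$

*(iii) Let $y_x$ be the $Y$ component of $\partial_xw_x$. Every hydrostatic star satisfies*

$$\|w-w_x\|+|f|\lesssim\theta,\qquad -\int\psi\,y_x\,da=f+O(\theta^2). \tag{7}$$

*Proof.* (i) Suppose not. Then there are $w_j\to w_c$, $N_j\to N_c$ and unit vectors $u_j\perp\beta$ with $\limsup\mathcal M''_{w_j}(u_j,u_j)\le0$. Pass to a subsequence with $w_j\to w_c$ almost everywhere and $u_j\rightharpoonup u$. By (R1), the integral part converges and the local part is lower semicontinuous. So $\mathcal M''_{w_c}(u,u)\le0$, and Lemma 1 forces $u=0$. The integral part then tends to zero while the local part stays above a positive constant, which is a contradiction.

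(ii) Consider the equations $\nabla\mathcal M=-f\beta$ and $\langle\beta,w-w_c\rangle=x$. Their linearization at $w_c$ is Fredholm of index zero by (R1), and injective by Lemma 1. The implicit function theorem in $L^\infty$ gives $w_x$, and evenness gives $s=0$. By (i) and the convexity of $K$, $w_x$ is the minimizer and $E\asymp\|w-w_x\|^2$.

The zeros of $f$ are the cold equilibria, and on them $\nu=\partial V/\partial N$. At the origin $f=f'=0$. The normalization $d\nu/dx=-1$ gives $\partial f/\partial N=1$, and $N=N_c-\gamma x^2+\dots$ gives $f''=2\gamma$. This proves (6).

(iii) Put $u=w-w_x$. Both $\nabla\mathcal M[w_x]$ and $\mathcal M''_{w_x}\partial_xw_x$ are multiples of $\beta$, so they annihilate $u$. By (i) and (3), $\|u\|^2\lesssim\langle\nabla\mathcal M[w],u\rangle\lesssim\theta\|u\|$. By (R2), $\langle\nabla\mathcal M[w],\partial_xw_x\rangle=-f+O(\|u\|^2)$. By (3), the left side equals $\int\psi y_x\,da$. ∎

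**Lemma 3.** *Hydrostatic stars with $N\ge N_c$ and $\theta\to0$ satisfy $\|w-w_c\|+\Delta\to0$.*

*Proof.* By (1), (2) and (A1), the functions $P$, $m$ and $\Omega$ are uniformly Hölder in $\sigma$. Along a subsequence they converge uniformly, $N$ converges, and $T,\mu\to0$ almost everywhere. Since $\nabla e$ is one-to-one on $K$, $w$ converges almost everywhere to a cold catalyzed equilibrium with $N\ge N_c$. By (A2), this is $w_c$. ∎

Explicit constants will be given in the *weak-gradient limit*. This means a family of EOSs satisfying (A1) and (A2), smooth in $\epsilon\ge0$, with $e_0$ fixed and $Y_0=\text{const}+\epsilon Y_1(v)$. Then $y,\lambda\propto\epsilon$ and $k\asymp\epsilon^2$. With $\beta\propto(z_v,0,0)$, the proofs of Lemmas 2 and 3 hold uniformly in $\epsilon$. For this weight, $w_x$ is cold and catalyzed.

## 3. CONDITIONS AT COLLAPSE

The first result allows arbitrary entropy and lepton profiles, and makes no assumption about transport.

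**Theorem 1.** *Consider a hydrostatic star with $N\ge N_c$.*

*(a) It satisfies*

$$N-N_c\le-\int\psi\,y\,da+C\theta^2. \tag{8}$$

*For every bounded shape of $\psi$ at small amplitude, there is a stable star with $T=0$ and $N-N_c=-\int\psi y\,da+O(\theta^2)$.*

*(b) If it is not dynamically stable, then $\theta\ge\theta_*$, where $\theta_*>0$ depends only on the EOS.*

*(c) In the weak-gradient limit, a star that is not dynamically stable satisfies*

$$-\int\psi\,y\,da\ \ge\ N-N_c+\frac{k^2}{4\gamma}-C(\epsilon^6+\epsilon^2\theta+\theta^2). \tag{9}$$

*Proof.* By Lemma 3, stars outside the range of Lemma 2 have $\theta$ bounded below. For them (b) holds, and (8) and (9) hold for large $C$. Assume therefore that Lemma 2 applies.

(b) Take $\beta\propto(0,0,y)$, which is possible by (A3). Variations with $\delta Y=0$ lie in the slices. So every star in $\mathcal U$ is dynamically stable by Lemma 2(i).

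(a) We have $y_x-y=O(|x|+\Delta)$ and $\Delta\lesssim\theta$. Equations (6) and (7) give

$$-\int\psi y\,da\ge\Delta+\tfrac12\gamma x^2-C\theta|x|-C\theta^2.$$

Minimizing over $x$ gives (8).

For the converse, apply the implicit function theorem to $\mathcal M-\int\psi Y\,da$ on the slice $x=0$. Pairing with $z$ shows that the Lagrange multiplier is $-\Delta-\int\psi y\,da$, up to second-order terms. Choose $\Delta$ so that it vanishes. By (3), the resulting star is hydrostatic with $T=0$ and $\alpha\mu=\psi$. It is stable because it lies in $\mathcal U$.

(c) Take $\beta\propto(z_v,0,0)$. Now $y_x=O(\epsilon)$, so (6) and (7) give

$$\Delta+x^2\lesssim\epsilon\theta+\theta^2. \tag{10}$$

Let $B(w)$ be the minimum of $\mathcal M''_w(u,u)$ over $u=(\delta v,0,0)$ with $\langle\beta,u\rangle=1$. By Lemma 2(i), the star is stable if $B>0$. The minimizer is bounded in $L^2$. Its Euler–Lagrange equation and (R1) then bound it pointwise. Hence (R2) and (7) give $B(w)\ge B(w_x)-C\theta$.

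At $w_x$, write $\delta v=\partial_xv_x+\tilde v$, with $\tilde v$ in the slice. Then $Q_0(\delta v)=V''+Q_0(\tilde v)$, and $Q_0(\tilde v)\gtrsim\|\tilde v\|^2$. The integral in (4) is at least $k-C\epsilon^2(\|\tilde v\|+|x|+\Delta)$. Also $V''=-2\gamma x+O(x^2+\Delta)$. Minimizing over $\tilde v$ and using (10),

$$B(w)\ge k-2\gamma x-C(\epsilon^4+\theta).$$

So $B\le0$ implies $\gamma x^2\ge k^2/4\gamma-C\epsilon^2(\epsilon^4+\theta)$. Insert this in (6) and (7), using $y_x-y=O(\epsilon(|x|+\Delta))$. By (10), $|x|+\Delta\lesssim\epsilon+\theta$, so all remaining errors are $O(\epsilon^2\theta+\theta^2)$. ∎

Part (a) makes precise the rule that negatively charged matter causes metastability [2,3]. To first order, trapped neutrinos ($\psi\ge0$) can support a star with $N>N_c$ if and only if the catalyzed lepton fraction falls with density somewhere in it.

In part (c), the term $k^2/4\gamma$ survives as $N\to N_c$. This gives a floor on the signal in two standard situations.

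*Transparent stars.* Suppose that the luminosity at infinity satisfies $L\ge A\theta^p$ and $L\ge\int q|\psi|^p\,da$, with $q(a)$ bounded above and below. Then $L\ge A\theta_*^p$ at collapse. In the weak-gradient limit with $\Delta\lesssim\epsilon^3$, Hölder's inequality and (9) give

$$L\ \ge\ [1-O(\epsilon)]\,\frac{(N-N_c+k^2/4\gamma)^p}{\left(\int|y|^{p/(p-1)}q^{-1/(p-1)}\,da\right)^{p-1}}. \tag{11}$$

Indeed, unless $L$ already exceeds this value, $\theta\lesssim(\Delta+\epsilon^4)/\epsilon$. The error in (9) is then of relative order $\epsilon$.

*Opaque stars.* Suppose that the lepton flux is $J=-D\,\partial\psi/\partial a$, that $\psi=0$ at the surface, and that $|J|$ is largest there. Integration by parts bounds the left side of (9) by

$$|J(N)|\int D^{-1}\Big|\int_0^ay\,da'\Big|\,da.$$

So either the escaping number flux has an explicit floor, or $\theta\gtrsim\epsilon^2$ and the star is still warm or lepton-rich.

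## 4. LEPTON NUMBER OF THE PRECURSOR

Suppose that a star with $N\ge N_c$ has cooled and deleptonized by some time $t_1$. By Lemma 3, the distance $d=\|w(t_1)-w_c\|+\Delta$ is then small.

For $t\ge t_1$, assume only that $N$ is fixed, that $w(t)$ is continuous in $L^2$, and that

$$\mathcal M[w(t)]\le\mathcal M[w(t_1)]. \tag{12}$$

This is energy conservation for a radiating star. Opacities, reaction rates and mixing are arbitrary. Let $\ell(t)=N_L(t_1)-N_L(t)$ be the number of neutrinos minus antineutrinos emitted since $t_1$.

**Theorem 2.** *Let $\lambda\ne0$. There is an $\ell_*>0$ such that, for small $d$, the star stays near $w_c$, and so cannot form a black hole, until $-\ell\,\mathrm{sgn}\,\lambda$ reaches $\ell_*$. In the weak-gradient limit, with $d\to0$ at fixed $\epsilon$, one may take*

$$\ell_*=\frac29\,\frac{|\lambda|^3}{\chi\gamma}\,[1-O(\epsilon)]=\frac49\,\frac{|dN_L/d\nu|^3}{\chi\,|d^2N/d\nu^2|}\,[1-O(\epsilon)]. \tag{13}$$

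*Proof.* For any admissible weight, (12) and Lemma 2(ii) give, inside $\mathcal U$,

$$\|w-w_x\|^2\lesssim\tfrac13\gamma x^3[1+O(x)]+O(d).$$

Hence $x\ge-O(d^{1/3})$ and

$$\|w-w_c\|\lesssim d^{1/3}+\max(x,0). \tag{14}$$

The star can therefore leave $\mathcal U$ only after $x$ has reached a fixed positive value. With $\beta=(0,0,N_c/\lambda)$ we have $x=-\ell/\lambda+O(d)$, which proves the first claim.

For (13), take $\beta\propto(z_v,0,0)$, and drop terms that vanish with $d$. For a small constant $\eta$, the functional $\mathcal M-\eta N_L$ is still convex on slices. As in Lemma 2, its minimizer is smooth in $(x,\eta,\epsilon)$. At $x=\eta=\epsilon=0$, equation (4) shows that the minimizer responds to $\eta$ by $\delta Y=\eta/(\alpha H)$. So $\partial N_L/\partial\eta=\chi$ there, and every profile in the slice obeys

$$\mathcal M[w]\ge V(x)+\eta\,(N_L[w]-N_L[w_x])-\tfrac12\chi\eta^2\,[1+O(\epsilon+|x|+|\eta|)]. \tag{15}$$

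Here $N_L[w]-N_L[w_x]=-\ell-\lambda x+O(\epsilon x^2)$.

By (14), the star stays within $O(\epsilon^2)$ of $w_c$ until it crosses the slice $x_1=2\lambda^2/(3\chi\gamma)$. On that slice, choose $\eta=-4\lambda^3/(9\chi^2\gamma)$, and put $l=-\ell\chi\gamma/\lambda^3$. In units of $\lambda^6/(\chi^3\gamma^2)$, (15) reads

$$\mathcal M[w]-\mathcal M[w_c]\ \ge\ -\frac8{81}-\frac49\Big(l-\frac23\Big)-\frac8{81}-O(\epsilon)=\frac49\Big(\frac29-l\Big)-O(\epsilon).$$

By (12), the left side is not positive. So $l\ge2/9-O(\epsilon)$ at the crossing. ∎

The coefficient in (13) is nearly optimal. Consider a star that stays cold, equilibrates internally, and leaks leptons slowly. To leading order it follows the local minimum of $-\gamma x^3/3+(\lambda x+\ell)^2/2\chi$. That minimum disappears at $l=1/4$, so $2/9$ cannot be raised by more than a factor $9/8$.

## 5. LIFETIMES AND LIGHT CURVES

Now let the star be transparent and hydrostatic, with $d\mathcal M/dt=-L$. Assume that, for some $p\ge2$ and positive constants $A$ and $A'$,

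$$L\ge A\int(T^2+\mu^2)^{p/2}\,d\sigma,\qquad \Big|\frac{\partial Y}{\partial t}\Big|\le A'(T^2+\mu^2)^{(p-1)/2}. \tag{16}$$

In unpaired degenerate matter, the Urca emissivity is a positive homogeneous polynomial of degree $p$ in $(T,\mu)$, and the net reaction rate has degree $p-1$ [15,16]. The degree is $p=6$ for direct and $p=8$ for modified Urca reactions. So (16) holds when one of these operates throughout the star. Additional cooling channels are allowed.

Let $t_c$ be the time at which dynamical stability is lost. Take $\beta\propto(0,0,y)$. Call a star *settled* if it lies on the stable side of $w_c$, at some small $x_0<0$, with $E+\Delta\le\delta_0x_0^2$ for a small fixed $\delta_0$. Settled stars exist for all small $\Delta>0$, since for this weight each $w_x$ is hydrostatic and has $E=0$.

**Theorem 3.** *Assume (16), and let $\Delta>0$ be small.*

*(a) For every initial state, $t_c\lesssim\Delta^{3/2-p}$ and $L(t_c)\ge A\theta_*^p$.*

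*(b) For an initially settled star,*

$$t_c\asymp\Delta^{3/2-p},\qquad \inf_tL\asymp\Delta^p. \tag{17}$$

*There is a time $t_1$ at which $L\asymp\Delta^p$ and $\|w-w_c\|\lesssim\Delta^{1/2}$.*

*(c) For such a star, the energy $\mathcal E$ radiated since $t_1$ satisfies*

$$\mathcal E(t)\asymp(t_c-t)^{-3/(2p-3)}\qquad\text{while }\ \Delta^{3/2}\ll\mathcal E\ll1. \tag{18}$$

*Proof.* Put $g=(E+f^2)^{1/2}$. In $\mathcal U$, Lemma 2, (16) and Jensen's inequality give

$$g\lesssim\theta\lesssim L^{1/p},\qquad |\dot x|\lesssim L^{1-1/p},\qquad \dot E=-L+f\dot x. \tag{19}$$

(a) Let $\Phi=\mathcal M-V(0)$. By (6), $|\Phi|\lesssim f^{3/2}+E\lesssim g^{3/2}$ and $\Delta\lesssim g$. Therefore

$$-\dot\Phi=L\gtrsim\Delta^p+|\Phi|^{2p/3}. \tag{20}$$

Outside $\mathcal U$, $\Phi$ is bounded and $L$ is bounded below by Lemma 3, so (20) holds there too. Integrating gives $t_c\lesssim\Delta^{3/2-p}$. It also shows that the time spent with $|\Phi|>\Phi_0$ is $\lesssim\Phi_0^{1-2p/3}$. The bound on $L(t_c)$ is Theorem 1(b).

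(b) By (19) and Young's inequality,

$$\frac{d(g^2)}{dt}\le-L+CfL^{1-1/p}\le-\frac L2+Cf^p.$$

Since $f\le g\lesssim L^{1/p}$, there is a $c_1>0$ with

$$\dot g\le-c_1L^{1-1/p}+Cf^{p-1}. \tag{21}$$

Choose $b$ so large that $\zeta=x+bg$ obeys $\dot\zeta\le-L^{1-1/p}+Cf^{p-1}$. We have $f\lesssim\Delta+\zeta^2+g^2$. After shrinking $\mathcal U$, the contribution of $g^2$ is absorbed by the negative term. Thus

$$\dot\zeta\le C(\Delta+\zeta^2)^{p-1}. \tag{22}$$

A settled star starts with $\zeta\le-\Delta^{1/2}$. While $\zeta<0$ we have $x<0$, and the decrease of $\mathcal M$ gives $|x|^3+E\lesssim x_0^2$. The star is then inside $\mathcal U$ and is stable. It cannot collapse before $\zeta$ reaches zero, which by (22) takes a time $\gtrsim\Delta^{1/2}/\Delta^{p-1}$.

Next choose a constant $R$ so large that less than half the lifetime is spent with $|\Phi|>R\Delta^{3/2}$. During the remainder, the star radiates at most $2R\Delta^{3/2}$. So at some time $t_1$ in that remainder, $L\lesssim\Delta^p$. At that time the star is in $\mathcal U$ by Lemma 3, and $g\lesssim\Delta$ by (19). Hence $\|w-w_c\|\lesssim\Delta^{1/2}$. The lower bound on $L$ is (20).

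(c) At $t_1$ we have $g\le b'f$ for a large constant $b'$. On the boundary $g=b'f$, (19) and (21) give

$$\frac{d}{dt}(g-b'f)\le\big[-c_1+Cb'^{\,1-p}+Cb'|f'|\big]L^{1-1/p}.$$

This is negative if $b'$ is large and $|x|\le x_2$, for a small fixed $x_2$. So $g\lesssim f$, and the star stays in $\mathcal U$, until $|x|=x_2$. The decrease of $\mathcal M$ excludes $x=-x_2$.

In the range of (18), it follows that $\mathcal E\asymp-\Phi\asymp x^3$ and $\zeta\asymp x\gg\Delta^{1/2}$. The time left is $\lesssim x^{3-2p}$ by (20), and $\gtrsim x^{3-2p}$ by (22). Eliminating $x$ gives (18). ∎

The light curve of a settled star therefore fades, passes through a long minimum, and brightens again before it is cut off. Averaged over intervals comparable to $t_c-t$, the luminosity rises as $(t_c-t)^{-4/3}$ for direct and $(t_c-t)^{-16/13}$ for modified Urca emission. As $\Delta\to0$, part (b) also delivers the star to the state assumed in Theorem 2.

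## 6. OBSERVATIONAL PROSPECTS

The sign in Theorem 2 is informative from a single event. If $Y_0$ rises with density throughout the star, then $\lambda>0$ and the precursor must carry an excess of antineutrinos. For $npe$ matter with a quadratic symmetry energy, this is the case whenever that energy grows faster than the cube root of the density [16]. If negatively charged hadrons or quarks displace enough electrons to make $\lambda<0$, the precursor must carry an excess of neutrinos.

For an order of magnitude, I use round numbers that are not taken from any particular EOS. Let $u$ now denote the logarithm of the central density, measured from the maximum. Take $N_c=3\times10^{57}$, $N\simeq N_c(1-u^2/4)$, $d\nu/du\simeq-80$ MeV and $\chi\simeq N_c/(650\ \text{MeV})$. Then (13) gives

$$\ell_*\simeq7N_c\,\big|N_c^{-1}\,dN_L/du\big|^3 .$$

Slopes of 0.03 to 0.1 give $\ell_*\sim6\times10^{53}$ to $2\times10^{55}$. The corresponding chemical potentials $\ell_*/\chi$ are about 0.1 to 5 MeV. Only the upper end of this range approaches present detector thresholds.

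The conclusions, under the stated assumptions, are that (1) no star with $N\ge N_c$ reaches dynamical collapse cold and catalyzed, whatever its EOS or history; (2) a star that has gone dark must emit again, and the sign of that emission fixes the sign of $dN_L/d\nu$ without knowledge of the star's mass or opacities; and (3) for settled stars the delay has no upper limit such as 100 s, and both the delay and the final brightening follow power laws set by the emission process.

The results have definite limits. I have not shown that the floor exceeds the threshold of a given detector, and the sign test does not separate quarks from hyperons or kaons. Rotation, sharp phase boundaries and stars that collapse with $N<N_c$ are not treated, and (16) excludes paired matter. Theorems 2 and 3(b,c) concern stars close to $N_c$ that survive the hot phase. In the snapshots of [6], the maximum baryon mass is lowest in the cold star for the kaon models, which favors such survival. For most of their hyperon models it is lowest in the hot star, and collapse is then expected while the star is still bright.

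## REFERENCES

1. A. Burrows and J.M. Lattimer, Astrophys. J. 307 (1986) 178.
2. M. Prakash et al., Phys. Rep. 280 (1997) 1.
3. M. Prakash, *Probing Quark Matter In Neutron Stars*, arXiv:hep-ph/0105158.
4. J.A. Pons, A.W. Steiner, M. Prakash and J.M. Lattimer, Phys. Rev. Lett. 86 (2001) 5223.
5. S.W. Li, L.F. Roberts and J.F. Beacom, Phys. Rev. D 103 (2021) 023016.
6. H. Kochankovski, I.A. Rather, J.-E. Christian, À. Ramos, J. Schaffner-Bielich and L. Tolos, arXiv:2611.35154.
7. E. Gourgoulhon, P. Haensel and D. Gondek, Astron. Astrophys. 294 (1995) 747.
8. M.O. Canullan-Pascual et al., arXiv:2412.20133.
9. E. Gourgoulhon and P. Haensel, Astron. Astrophys. 271 (1993) 187.
10. F. Galeazzi, W. Kastaun, L. Rezzolla and J.A. Font, arXiv:1306.4953.
11. J. Schwab, E. Quataert and L. Bildsten, arXiv:1504.05194.
12. C.-Y. Zhang, Y. Liu and B. Wang, arXiv:2602.12101.
13. R.D. Sorkin, Astrophys. J. 257 (1982) 847.
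14. S. Chandrasekhar, Astrophys. J. 140 (1964) 417; J.M. Bardeen, K.S. Thorne and D.W. Meltzer, Astrophys. J. 145 (1966) 505.
15. P. Haensel, Astron. Astrophys. 262 (1992) 131.
16. A. Reisenegger, Astrophys. J. 442 (1995) 749.
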